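# A short proof of the prevalent trace theorem for Besov spaces in a Gibbs environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rible and Seuret computed the singularity spectrum of almost every horizontal trace of a prevalent function in $\widetilde B^{\mu\times\nu}_{\infty,q}$, where $\mu,\nu$ are Gibbs capacities. They assume a wavelet with a non-vanishing property (R), and they treat countably many auxiliary measures at a time. We give a short elementary proof of a stronger statement. For a prevalent function, the Hölder exponent at every point of every affine slice through the open cube equals the lower local dimension of the environment. This removes (R) and proves their conjecture that all auxiliary measures can be treated simultaneously.

## 1. Setting and results

### 1.1. Definitions

Let $Q=[0,1]^D$. We use the sup norm on $\mathbb R^D$, and $B(z,\rho)$ is the closed ball. The letter $C$ denotes constants that may change from line to line.

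**Environments.** Let $\xi$ be a nonnegative monotone set function on the boxes (products of intervals) contained in $Q$. Write $\xi(z,\rho)=\xi(B(z,\rho)\cap Q)$. We assume that for some $0<s_1\le s_2$, all $z\in Q$ and all $\rho>0$,
$$
C^{-1}\min(\rho,1)^{s_2}\le \xi(z,\rho)\le C\rho^{s_1},\qquad \xi(z,2\rho)\le C\,\xi(z,\rho). \tag{1}
$$
The last condition is called *doubling*. The lower local dimension is
$$
\underline h_\xi(z)=\liminf_{\rho\to0}\frac{\log\xi(z,\rho)}{\log\rho}\in[s_1,s_2].
$$
It can be computed along $\rho=2^{-j}$. We write $h_\xi(z)$ when the limit exists. The spectrum of $\xi$ is $\sigma_\xi(h)=\dim_H\{z:\underline h_\xi(z)=h\}$, with $\dim_H\emptyset=-\infty$.

**Wavelets.** Fix an integer $n>s_2$. Fix real compactly supported $C^n$ functions $\phi$ and $\psi^l$ ($1\le l<2^D$), with $\int\psi^l=0$, such that the functions
$$
\phi(\cdot-k),\qquad 2^{jD/2}\psi^l(2^j\cdot-k)\qquad(j\ge0,\ k\in\mathbb Z^D)
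$$
form an orthonormal basis of $L^2(\mathbb R^D)$. Such bases exist for every $n$ [Da].

For $\lambda=(j,k,l)$ put $\psi_\lambda=\psi^l(2^j\cdot-k)$. We call $j$ the generation of $\lambda$, and we also write $\lambda$ for the cube $2^{-j}(k+[0,1)^D)$. Let $\Lambda_j$ be the set of indices of generation $j$ whose cube lies in $Q$, and let $\Lambda=\bigcup_j\Lambda_j$. Fix $K$ such that $\lambda\cup\operatorname{supp}\psi_\lambda$ always has diameter at most $K2^{-j}$.

**The space.** The Fréchet space $E=\widetilde B^{\xi}_{\infty,q}(Q)$ consists of the functions $f=\beta\phi+\sum_{\lambda\in\Lambda}c_\lambda\psi_\lambda$ such that
$$
\|f\|_\varepsilon:=|\beta|+\sup_{j\ge0}\ 2^{-j\varepsilon}\max_{\lambda\in\Lambda_j}\frac{|c_\lambda|}{\xi(\lambda)}<\infty\qquad\text{for all }\varepsilon>0. \tag{2}
$$
By (1), the series converges uniformly. For $\varepsilon<s_1$, the norm $\|f-\beta\phi\|_\infty$ is at most $C$ times the supremum in (2). In particular, point evaluations are continuous on $E$. We write $f_j$ for the part of the series of generation $j$, with $\beta\phi$ included in $f_0$.

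The definition in [RS] has $\|f\|_\infty$ in place of $|\beta|$ and an $\ell^q$ norm in place of $\sup_j$. It gives the same space and topology, by the bound just stated and because $\|(x_j)\|_{\ell^\infty}\le\|(x_j)\|_{\ell^q}\le C_\varepsilon\|(2^{j\varepsilon}x_j)\|_{\ell^\infty}$.

**Prevalence** [Ch, HSY]. A Borel set $N\subset E$ is *Haar-null* if some compactly supported Borel probability measure on $E$ vanishes on all translates of $N$. A set containing the complement of such an $N$ is *prevalent*.

**Hölder exponents.** For $z\in S\subset\mathbb R^D$, let $h_{f|S}(z)$ be the supremum of the $\gamma\ge0$ for which some polynomial $P$ of degree at most $\gamma$ satisfies $|f(y)-P(y)|\le C|y-z|^\gamma$ for $y\in S$ near $z$. We write $h_f$ when $S=\mathbb R^D$. Shrinking $S$ can only increase the exponent.

If $D=d+d'$ with $d,d'\ge1$, the trace of $f$ at height $a$ is $f_a=f(\cdot,a)$. Its spectrum is $\sigma_{f_a}(h)=\dim_H\{x\in[0,1]^d:h_{f_a}(x)=h\}$.

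**Gibbs capacities.** A Gibbs capacity is a power $\nu=\omega^t$, $t>0$, of the Gibbs measure $\omega$ of a periodic Hölder potential $\varphi$ for the map $x\mapsto2x \bmod 1$. For $r\in\mathbb R$, let $\nu_r$ be the Gibbs measure of $rt\varphi$. Put $h^r_\nu=\tau_\nu'(r)$, where $\tau_\nu(r)=\lim_j-\frac1j\log_2\sum_I\nu(I)^r$ and $I$ runs over the dyadic subcubes of generation $j$ of the unit cube. We use two classical facts [BMP, PW].

* **(G1)** Gibbs measures satisfy (1). Hence so do their powers and products.
* **(G2)** For $\nu_r$-almost every $a$, the limit $h_\nu(a)$ exists and equals $h^r_\nu$.

Also, $\nu_r$ gives no mass to the faces of the cube. Indeed, let $S_j$ be the closed slab of width $2^{-j}$ along a face. Doubling gives $\nu_r(S_j)\le C\nu_r(S_j\setminus S_{j+1})$, which tends to $0$.

### 1.2. Previous results

Barral and Seuret [BS] introduced these spaces and found the spectrum of Baire-typical functions. Rible [Ri] proved that $\sigma_f=\sigma_\xi$ for prevalent $f\in E$ when $\xi$ is almost doubling and obeys the strong multifractal formalism. Aubry, Maman and Seuret [AMS] treated prevalent traces in classical Besov spaces. The best previous result on prevalent traces in $E$ is the main theorem of [RS].

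**Theorem A** (Rible–Seuret [RS, Theorem 1.14]). *Let $\mu,\nu$ be Gibbs capacities on $[0,1]^d$ and $[0,1]^{d'}$, and let $\xi=\mu\times\nu$. Assume that some compactly supported $C^n$ wavelet with $n$ vanishing moments has property (R). Let $(r_m)$ be a sequence of reals. Then for prevalent $f\in E$, for every $m$ and $\nu_{r_m}$-almost every $a$,*
$$
\sigma_{f_a}(h)=\sigma_\mu(h-h_\nu^{r_m})\quad\text{for all }h,
$$
*including the $h$ for which the right side is $-\infty$.*

Property (R) requires that the one-dimensional wavelet have finitely many zeros in its supporting interval, and that its integer translates have no common zero. It is supported by numerical computations for Daubechies wavelets of order at most 45 [RS2], which covers local dimensions up to 10. Rible and Seuret conjecture that Theorem A holds for all $r\in\mathbb R$ on a single prevalent set.

### 1.3. What is new

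**Theorem 1.** *Let $\xi$ satisfy (1). There is a Haar-null $G_\delta$ set $N\subset E$ with the following property. For every $f\in E\setminus N$, every affine subspace $V$ of positive dimension that meets the interior of $Q$, and every $z\in V\cap Q$,*
$$
h_{f|V\cap Q}(z)=h_{f|V}(z)=\underline h_\xi(z).
$$

**Corollary 2.** *Let $\mu,\nu$ be Gibbs capacities and $\xi=\mu\times\nu$. For every $f\in E\setminus N$, every $r\in\mathbb R$ and $\nu_r$-almost every $a$,*
$$
\sigma_{f_a}(h)=\sigma_\mu(h-h^r_\nu)\quad\text{for all }h.
$$

*Proof.* By (G1), Theorem 1 applies. For $\nu_r$-almost every $a$, we have $a\in(0,1)^{d'}$ and $h_\nu(a)=h_\nu^r$. Take $V=\mathbb R^d\times\{a\}$. Since $\xi((x,a),\rho)=\mu(x,\rho)\,\nu(a,\rho)$, we get
$$
h_{f_a}(x)=\underline h_\mu(x)+h^r_\nu\qquad\text{for every }x\in[0,1]^d.
$$
So the level sets $\{h_{f_a}=h\}$ and $\{\underline h_\mu=h-h^r_\nu\}$ are equal. ∎

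Corollary 2 contains Theorem A, removes (R), and proves the conjecture. Theorem 1 also covers oblique slices and environments that are neither products nor Gibbs.

The proof in [RS], the only earlier one I know, uses a trace embedding theorem, wavelet leaders, and a saturating function built on the non-vanishing theorem of [RS2]. It also needs analytic sets, Choquet's capacitability theorem and the strong multifractal formalism. The proof below, in Sections 2–4, needs none of these. We add a random wavelet series to $f$ and consider finite differences along short arithmetic progressions. The probability that they are all small along one progression is so low that a union bound handles all progressions, and hence all slices, at once.

**Sources of the ideas.** Lemma 3 is Jaffard's argument for pointwise regularity [Ja]. Testing several consecutive increments and taking a union bound is the Dvoretzky–Erdős–Kakutani proof that Brownian motion is nowhere differentiable [DEK]. Hunt [Hu] used a related covering argument for prevalence. Random wavelet series have served as transverse measures before, for example in [EJ], where a condition close to Lemma 4 appears as a hypothesis (the "dyadic covering property").

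## 2. Two lemmas on wavelets

**Lemma 3.** *Let $0<\gamma<\min(h,n)$ and $M>0$. There are $\varepsilon,C>0$ with the following property. If $z\in Q$ satisfies $\xi(z,\rho)\le M\rho^h$ for all $\rho>0$, then for each $f\in E$ there is a polynomial $P$ of degree at most $\gamma$ such that*
$$
|f(y)-P(y)|\le C\|f\|_\varepsilon\,|y-z|^\gamma\qquad(y\in\mathbb R^D).
$$

*Proof.* Put $\theta=\gamma/h$ and $\varepsilon=(1-\theta)s_1/2$. We may assume $\|f\|_\varepsilon\le1$. For $\lambda\in\Lambda_j$ we have $\xi(\lambda)\le C2^{-js_1}$, so
$$
|c_\lambda|\le2^{j\varepsilon}\xi(\lambda)\le C2^{-j\varepsilon}\xi(\lambda)^\theta.
$$
A point $y$ lies in the supports of boundedly many wavelets of generation $j$, and their cubes lie in $B(z,|y-z|+K2^{-j})$. Hence
$$
|\nabla^if_j(y)|\le C\,2^{-j\varepsilon}\,2^{ij}\,(2^{-j}+|y-z|)^\gamma\qquad(0\le i\le n). \tag{3}
$$
Let $P_j$ be the Taylor polynomial of $f_j$ at $z$ of degree $m=\lfloor\gamma\rfloor<n$. By (3), its coefficients are $O(2^{-j\varepsilon})$, so $P=\sum_jP_j$ converges.

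Put $\rho=|y-z|$. If $2^j\rho\le1$, Taylor's formula and (3) give
$$
|f_j(y)-P_j(y)|\le C2^{-j\varepsilon}2^{-j\gamma}(2^j\rho)^{m+1}\le C2^{-j\varepsilon}\rho^\gamma.
$$
If $2^j\rho>1$, then (3) gives
$$
|f_j(y)|+|P_j(y)|\le C2^{-j\varepsilon}\big(\rho^\gamma+2^{-j\gamma}(2^j\rho)^m\big)\le C2^{-j\varepsilon}\rho^\gamma.
$$
Summing over $j$ proves the lemma. ∎

Every positive $h<\underline h_\xi(z)$ satisfies the hypothesis for some $M$. Therefore
$$
h_f(z)\ge\underline h_\xi(z)\qquad(f\in E,\ z\in Q). \tag{4}
$$
We may also take $h=s_1$ and $\gamma=s:=\frac12\min(1,s_1)$, with $M$ independent of $z$. Then $P$ is the constant $f(z)$, so for some $\varepsilon_0>0$,
$$
|f(y)-f(z)|\le C\|f\|_{\varepsilon_0}|y-z|^s\qquad(y,z\in Q). \tag{5}
$$

The next lemma takes the place of property (R).

**Lemma 4.** *There are $\eta>0$ and $L\in\mathbb N$ such that, for all $y\in\mathbb R^D$ and $j\ge0$, some wavelet of generation between $j$ and $j+L$ satisfies $|\psi_\lambda(y)|\ge\eta$.*

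*Proof.* Suppose that all wavelets of the basis vanish at some point $y$. Let $g(x)=\max(0,1-|x-y|/\delta)$. Since $g$ is Lipschitz and $\int\psi^l=0$, its coefficients $2^{jD}\int g\psi_\lambda$ are $O_\delta(2^{-j})$. So its expansion converges uniformly, and the continuous sum equals $g$ everywhere. Evaluating at $y$ gives
$$
1=\sum_k\langle g,\phi(\cdot-k)\rangle\,\phi(y-k)\le C\delta^D,
$$
which is false for small $\delta$.

Thus the wavelets have no common zero. By compactness, there are finitely many of them, of generations at most some $L$, whose largest absolute value is at least some $\eta>0$ throughout $Q$.

Given $y$ and $j$, write $2^jy=y_0+m$ with $y_0\in Q$ and $m\in\mathbb Z^D$. The identity $\psi^l(2^iy_0-k)=\psi^l(2^{i+j}y-k-2^im)$, for $0\le i\le L$, finishes the proof. ∎

## 3. The probabilistic estimate

Let $(U_\lambda)_{\lambda\in\Lambda}$ be independent and uniform on $[0,1]$, and put
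$$
G=\sum_{\lambda\in\Lambda}U_\lambda\,\xi(\lambda)\,\psi_\lambda .
$$
We have $\|G\|_\varepsilon\le1$, and the generations beyond $J$ contribute at most $2^{-J\varepsilon}$ to this norm. So $(U_\lambda)\mapsto G$ is continuous from the compact product space $[0,1]^\Lambda$ to $E$. The law of $G$ is therefore a compactly supported Borel probability measure on $E$.

For $j\ge1$, call $(z,u)\in Q\times\mathbb R^D$ a **$j$-test** if $|u|\le j2^{-j}$ and the balls
$$
B(z_i,K2^{-j}),\qquad z_i=z+iu,\quad1\le i\le j+n,
$$
are pairwise disjoint and contained in $Q$. For such a pair, set
$$
T_jf(z,u)=\frac{\max_{1\le i\le j}|\Delta^n_uf(z_i)|}{\xi(z,2^{-j})},
\qquad\text{where}\quad
\Delta_u^nf(z_i)=\sum_{m=0}^n(-1)^{n-m}\binom nm f(z_{i+m}).
$$
Define
$$
A_j=\{f\in E:\ T_jf(z,u)<2^{-\sqrt j}\text{ for some $j$-test }(z,u)\}.
$$
Since point evaluations are continuous, $A_j$ is a union of open sets, hence open.

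**Proposition 5.** *For every $f\in E$, we have $\sum_j\mathbb P(f+G\in A_j)<\infty$.*

*Proof.* Write $F=f+G$. Constants may depend on $f$, but not on $j$, the test or the $U_\lambda$.

*Step 1: one test.* Fix a $j$-test $(z,u)$. For $1\le i\le j+n$, Lemma 4 gives $\lambda_i$, of generation between $j$ and $j+L$, with $|\psi_{\lambda_i}(z_i)|\ge\eta$. Both the cube $\lambda_i$ and the support of $\psi_{\lambda_i}$ lie in $B(z_i,K2^{-j})$. So the $\lambda_i$ are distinct elements of $\Lambda$, and $\psi_{\lambda_i}(z_{i'})=0$ for $i'\ne i$.

If $y_i$ is the centre of $\lambda_i$, then
$$
B(y_i,2^{-j-L-2})\subset\lambda_i,\qquad B(z,2^{-j})\subset B(y_i,Cj^22^{-j}).
$$
Applying doubling $O(1+\log j)$ times gives $\xi(z,2^{-j})\le Cj^\kappa\xi(\lambda_i)$ for a constant $\kappa$.

Condition on all the $U_\lambda$ other than the $U_{\lambda_i}$. Then
$$
F(z_i)=b_i+U_{\lambda_i}\,\xi(\lambda_i)\,\psi_{\lambda_i}(z_i)
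$$
with constants $b_i$. So the values $F(z_i)$ are independent, and each is uniform on an interval of length at least $C^{-1}j^{-\kappa}\xi(z,2^{-j})$.

Reveal these values in order. For each $i=1,\dots,j$, the inequality $|\Delta^n_uF(z_i)|\le t\,\xi(z,2^{-j})$ confines $F(z_{i+n})$ to an interval of length $2t\,\xi(z,2^{-j})$ determined by the earlier values. Hence
$$
\mathbb P\big(T_jF(z,u)\le t\big)\le(Cj^\kappa t)^j\qquad(t>0). \tag{6}
$$

*Step 2: all tests.* Fix an integer $b$ with $bs\ge s_2+1$. Cover $Q\times[-1,1]^D$ by at most $C2^{2Dbj}$ cubes of side $2^{-bj}$. In each cube that contains a $j$-test, choose one as a representative.

Let $(z,u)$ be a $j$-test and $(z',u')$ a representative from the same cube. Then $|z_i-z_i'|\le Cj2^{-bj}$. Since $\|F\|_{\varepsilon_0}\le\|f\|_{\varepsilon_0}+1$, inequality (5) gives
$$
|F(z_i)-F(z'_i)|\le Cj\,2^{-j(s_2+1)}.
$$
By (1), we have $\xi(z',2^{-j})\ge C^{-1}2^{-js_2}$ and $\xi(z,2^{-j})\le\xi(z',2^{1-j})\le C\xi(z',2^{-j})$. It follows that
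$$
T_jF(z',u')\le C\,T_jF(z,u)+Cj2^{-j}.
$$
So if $F\in A_j$, some representative satisfies $T_jF(z',u')\le C2^{-\sqrt j}$. By (6),
$$
\mathbb P(F\in A_j)\le C\,2^{2Dbj}\big(Cj^\kappa2^{-\sqrt j}\big)^j,
$$
which is at most $2^{-j}$ for large $j$. ∎

## 4. Proof of Theorem 1

Let $N=\bigcap_J\bigcup_{j\ge J}A_j$, a $G_\delta$ set. By Proposition 5 and the Borel–Cantelli lemma, $\mathbb P(G\in N-f)=0$ for every $f\in E$. So $N$ is Haar-null.

Let $f\notin N$, and let $V$ and $z$ be as in the theorem. By (4),
$$
\underline h_\xi(z)\le h_{f|V}(z)\le h_{f|V\cap Q}(z).
$$
It remains to show that $h_{f|V\cap Q}(z)\le\underline h_\xi(z)$.

Choose $w\in V\setminus\{z\}$ and $\delta>0$ with $B(w,\delta)\subset Q$. Put $u=j2^{-j}(w-z)$. We check that $(z,u)$ is a $j$-test for all large $j$:

* We have $|u|\le j2^{-j}$, since $z,w\in Q$.
* The balls $B(z_i,K2^{-j})$ are disjoint once $j|w-z|>2K$.
* We have $z_i=(1-t_i)z+t_iw$, where $t_i=ij2^{-j}$ lies in $[j2^{-j},1]$ for large $j$. By convexity $B(z_i,t_i\delta)\subset Q$, and $t_i\delta\ge K2^{-j}$ once $j\delta\ge K$.

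The points $z_i$ lie in $V\cap Q$, within distance $Cj^22^{-j}$ of $z$.

Take $0<\gamma<\min(n,h_{f|V\cap Q}(z))$. There is a polynomial $P$ of degree less than $n$ with $|f(y)-P(y)|\le C|y-z|^\gamma$ for $y\in V\cap Q$ near $z$. Since $\Delta^n_uP=0$, and $f\notin A_j$ for all large $j$, we get
$$
2^{-\sqrt j}\,\xi(z,2^{-j})\le\max_{1\le i\le j}|\Delta^n_u(f-P)(z_i)|\le C\,(j^22^{-j})^\gamma
$$
for all large $j$. Taking logarithms gives $\underline h_\xi(z)\ge\gamma$.

Thus $\underline h_\xi(z)\ge\min(n,h_{f|V\cap Q}(z))$. As $\underline h_\xi(z)\le s_2<n$, this is the required inequality. ∎

This completes the proof of Corollary 2, and so of Theorem A.

## 5. The two companion theorems

Rible and Seuret also prove two results valid for all functions. They were not needed above, but they too have short proofs. Here $\xi=\mu\times\nu$ is a product of Gibbs capacities, and we use two more classical facts [BMP, PW].

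* **(G3)** $\dim_H\{\underline h_\mu\le h\}\le\sigma_\mu(h)$ for $h\le h^0_\mu$.
* **(G4)** $h_{\nu_r}(a)=\dim\nu_r$ for $\nu_r$-almost every $a$.

**Proposition 6.** *Let $f\in E$, $a\in[0,1]^{d'}$ and $t\le\underline h_\nu(a)$. Then $\sigma_{f_a}(h)\le\sigma_\mu(h-t)$ for all $h\le h_\mu^0+t$.*

*Proof.* By (4), $h_{f_a}(x)\ge\underline h_\xi(x,a)\ge\underline h_\mu(x)+t$. So $\{h_{f_a}=h\}\subset\{\underline h_\mu\le h-t\}$, and (G3) applies. ∎

Taking $t=\min\underline h_\nu$ for all $a$, and $t=h^r_\nu$ for $\nu_r$-almost all $a$, gives [RS, Theorem 1.12]. The bound $d$ stated there for larger $h$ is trivial.

For the second result, take tensor-product wavelets, as in [RS]. For a $d$-dimensional wavelet index $I$ of generation $J$ with cube in $[0,1]^d$, put $e_I(a)=2^{Jd}\int_{\mathbb R^d}f_a\psi_I$.

**Proposition 7.** *Let $1\le p\le\infty$, $r\in\mathbb R$ and $\Gamma=h^r_\nu+(\dim\nu_r)/p$. Suppose that $f\in E$ satisfies $\|(c_\lambda/\xi(\lambda))_{\lambda\in\Lambda_j}\|_{\ell^p}\le2^{o(j)}$. Then for $\nu_r$-almost every $a$,*
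$$
\big\|(e_I(a)/\mu(I))_{I\text{ of generation }J}\big\|_{\ell^p}\le2^{-J\Gamma+o(J)}.
$$

In the notation of [RS], the hypothesis is $f\in\widetilde B^\xi_{p,q}$ and the conclusion is $f_a\in\widetilde B^{\mu^{(+\Gamma)}}_{p,1}$. This is [RS, Theorem 1.11].

*Proof.* Let $m_j(a)$ be the $\ell^p$ norm of $c_\lambda/\xi(\lambda)$ over those $\lambda\in\Lambda_j$ for which $\operatorname{supp}\psi_\lambda$ meets $\mathbb R^d\times\{a\}$. Let $I_j(a)$ be the dyadic cube of generation $j$ containing $a$. Each $\lambda$ is counted only for $a$ in boundedly many such cubes. So for $p<\infty$,
$$
\int\frac{m_j(a)^p}{\nu_r(I_j(a))}\,d\nu_r(a)\le C\sum_{\lambda\in\Lambda_j}\Big|\frac{c_\lambda}{\xi(\lambda)}\Big|^p\le2^{o(j)}.
$$
Markov's inequality and the Borel–Cantelli lemma give $m_j(a)^p\le2^{o(j)}\nu_r(I_j(a))$ almost everywhere. With (G2) and (G4), this yields
$$
\nu(a,2^{-j})\,m_j(a)\le2^{-j\Gamma+o(j)}\qquad\text{for $\nu_r$-almost every }a. \tag{7}
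$$
For $p=\infty$, (7) follows directly from (G2).

Let $I$ have generation $J$. The function $f_j(\cdot,a)$ is a combination of scaling functions and wavelets of generation $j$, so it is orthogonal to $\psi_I$ when $j<J$. For $j\ge J$, its contribution to $e_I(a)$ is at most $C\max|c_\lambda|$ in absolute value, the maximum being over those $\lambda\in\Lambda_j$ for which $\operatorname{supp}\psi_\lambda$ meets $\operatorname{supp}\psi_I\times\{a\}$.

For these $\lambda$, monotonicity and doubling give $\xi(\lambda)\le C\mu(I)\,\nu(a,2^{-j})$. Each $\lambda$ occurs for boundedly many $I$ of generation $J$. So the norm to be estimated is at most $C\sum_{j\ge J}\nu(a,2^{-j})\,m_j(a)$. Since $\Gamma>0$, the result follows from (7). ∎

## References

[AMS] J.-M. Aubry, D. Maman, S. Seuret, *Local behavior of traces of Besov functions: prevalent results*, J. Funct. Anal. 264 (2013), 631–660.

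[BS] J. Barral, S. Seuret, *The Frisch–Parisi conjecture II: Besov spaces in multifractal environment, and a full solution*, J. Math. Pures Appl. 175 (2023), 281–329.

[BMP] G. Brown, G. Michon, J. Peyrière, *On the multifractal analysis of measures*, J. Stat. Phys. 66 (1992), 775–790.

[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[Da] I. Daubechies, *Orthonormal bases of compactly supported wavelets*, Comm. Pure Appl. Math. 41 (1988), 909–996.

[DEK] A. Dvoretzky, P. Erdős, S. Kakutani, *Nonincrease everywhere of the Brownian motion process*, Proc. Fourth Berkeley Symp., Vol. II (1961), 103–116.

[EJ] C. Esser, S. Jaffard, *Divergence of wavelet series: a multifractal analysis*, arXiv:1701.02982.

[Hu] B. R. Hunt, *The prevalence of continuous nowhere differentiable functions*, Proc. Amer. Math. Soc. 122 (1994), 711–717.

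[HSY] B. R. Hunt, T. Sauer, J. A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.

[Ja] S. Jaffard, *Exposants de Hölder en des points donnés et coefficients d'ondelettes*, C. R. Acad. Sci. Paris 308 (1989), 79–81.

[PW] Y. Pesin, H. Weiss, *The multifractal analysis of Gibbs measures: motivation, mathematical foundation, and examples*, Chaos 7 (1997), 89–106.

[Ri] Q. Rible, *Prevalent smoothness in inhomogeneous Besov spaces*, arXiv:2512.13160.

[RS] Q. Rible, S. Seuret, *Traces of functions in Besov spaces in Gibbs environment*, arXiv:2603.25172.

[RS2] Q. Rible, S. Seuret, *A non-vanishing property for tensor products of wavelets*, arXiv:2603.24165.
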